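# A short proof of Hölder regularity, with Gaussian tails, for a nonlinear parabolic equation driven by space-time white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Otto and Weber proved that the stationary solution of $u+\partial_tu-\partial_x^2\pi(u)=\xi$ is Hölder continuous of every parabolic order $\alpha<\frac12$. They obtained Gaussian moments for one small exponent and stretched exponential moments for the larger ones. We give a short, elementary proof of a stronger statement: the moments are Gaussian for every $\alpha<\frac12$, and no bound on $\pi''$ is needed. The proof includes existence and uniqueness. It uses neither the De Giorgi–Nash theorem nor Schauder theory.

## 1. Introduction

Let $\xi$ be space-time white noise on $\mathbb R^2$. We study

$$u+\partial_tu-\partial_x^2\pi(u)=\xi, \tag{1}$$

where, for some $\lambda\in(0,1]$,

$$\lambda\le\frac{\pi(p)-\pi(q)}{p-q}\le1\qquad\text{for all }p\ne q. \tag{2}$$

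Subtracting a constant, we assume $\pi(0)=0$. A mass term $T^{-1}u$ reduces to (1) by a rescaling that preserves (2).

For $z=(t,x)$, let $|z|=|t|^{1/2}+|x|$ be the parabolic length.

### Known results

Put $Q=(-1,0)\times(-1,1)$ and

$$D(u,r)^2=\min_{c\in\mathbb R}\ \frac1{r^2}\int_{-r^2}^0\int_{\mathbb R}\frac{e^{-|x|/r}}{2r}\,(u-c)^2\,dx\,dt,$$

$$X_\alpha=\sup_{0<r\le1}\frac{D(u,r)}{r^\alpha},\qquad 
Y_\alpha=\sup_{\substack{z,z'\in Q\\0<|z-z'|<1}}\frac{|u(z)-u(z')|}{|z-z'|^\alpha}.$$

Otto and Weber [8] assume (2) and $|\pi''|\le L$. They show that there is $\alpha_0=\alpha_0(\lambda)\in(0,\frac12)$ such that the stationary solution satisfies

$$\mathbb E\exp\big(X_\alpha^{2\alpha_0/\alpha}/C\big)\le2\qquad\text{for }\alpha_0\le\alpha<\tfrac12, \tag{3}$$

with $C=C(\lambda,L,\alpha)$. Their Theorem 1 is the case $\alpha=\alpha_0$, and their Theorem 2 is the case $\alpha>\alpha_0$. Their Corollary 1 is the corresponding bound for $Y_\alpha$. The proof combines the De Giorgi–Nash theorem, martingale estimates, bounds on Malliavin derivatives, concentration of measure and two Campanato iterations. Well-posedness is treated informally.

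The simplest earlier proof I know is in the same authors' later paper [9]. It is pathwise, and it treats a more general equation in any dimension, with noise that is periodic in space and compactly supported in time. It has two stages: De Giorgi–Nash gives a small exponent, and $C^{1,\alpha}$ Schauder theory raises it. Classical solvability of quasilinear equations supplies the required a priori smoothness. The bound on $\pi''$ and the power $2\alpha_0/\alpha$ both remain.

### Results

Let $\rho(t,x)=e^{-|t|-|x|}$ and $\delta_hF=F(\cdot+h)-F$. We use the weighted norms

$$\|F\|^2=\int_{\mathbb R^2}\rho F^2,\qquad |F|_0=\operatorname*{ess\,sup}_{\mathbb R^2}\rho^{1/4}|F|,$$

$$[F]_\alpha=\sup_{0<|h|\le1}\frac{|\delta_hF|_0}{|h|^\alpha},\qquad |F|_\alpha=|F|_0+[F]_\alpha.$$

Write $L^2_\rho=\{F:\|F\|<\infty\}$ and

$$H=1+\partial_t-\partial_x^2 .$$

Equations are understood in the sense of distributions. From now on $\alpha\in(0,\frac12)$ is arbitrary, and $C$ denotes constants that depend only on $\lambda$ and $\alpha$.

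**Theorem 1.** *Assume (2). Almost surely, (1) has exactly one solution $u\in L^2_\rho$. This solution is continuous and stationary in space and time, and*

$$\mathbb E\exp\big(|u|_\alpha^2/C\big)\le2 .$$

*The same bound holds with $X_\alpha$ or $Y_\alpha$ in place of $|u|_\alpha$.*

Any stationary solution with locally finite second moment has $\mathbb E\|u\|^2<\infty$. It therefore coincides with the solution in Theorem 1, which is thus the stationary solution studied in [8].

Theorem 1 implies (3) and its analogue for $Y_\alpha$, for every choice of $\alpha_0\in(0,\frac12)$. Indeed, suppose $Z\ge0$, $\mathbb Ee^{Z^2}\le2$ and $0<p\le2$. Then $Z^p\le1+Z^2$, and Jensen's inequality gives $\mathbb Ee^{Z^p/3}\le(2e)^{1/3}<2$.

Both exponents in Theorem 1 are optimal. For $\pi(u)=u$ the solution is Gaussian, so the power $2$ cannot be raised. In that case $u(0,\cdot)$ is an Ornstein–Uhlenbeck process, which is not $\frac12$-Hölder.

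Theorem 1 follows from a deterministic estimate that is linear in the data.

**Theorem 2.** *Assume (2). For each $g\in L^2_\rho$ there is exactly one $u\in L^2_\rho$ with*

$$u+\partial_tu-\partial_x^2\pi(u)=Hg. \tag{4}$$

*The map $g\mapsto u$ is Lipschitz on $L^2_\rho$. If $g$ is continuous and $|g|_\alpha<\infty$, then $u$ is continuous and*

$$|u|_\alpha\le C|g|_\alpha .$$

### Method, novelty and credit

The proofs in [8, 9] take differences in space. We integrate twice in space and take differences in time. This produces a potential $P$ with

$$P_{xx}=u-g,\qquad P+P_t=\pi(u)-g .$$

Since $\pi$ is bi-Lipschitz, it suffices to show that $P$ and $P_t$ are Hölder continuous. The time difference quotients of $P$ solve linear equations $V+V_t-aV_{xx}=f$ with measurable $a\in[\lambda,1]$. In one space dimension, an integration by parts and the Cauchy–Schwarz inequality give a $\frac12$-Hölder estimate for such equations. That exponent already exceeds every $\alpha$ we need, so no second stage is required.

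The whole deterministic argument consists of a heat kernel bound, that integration by parts, the contraction principle and one absorption step. Probability enters only through the theorems of Kolmogorov and Fernique, applied to the linear equation. To my knowledge, this proof is new, as are the Gaussian moments for all $\alpha<\frac12$ and the removal of the hypothesis on $\pi''$. Unlike [9], the argument is specific to one space dimension.

Several of the ideas come from earlier work, although none of the following results is used.

- The pathwise form (4), and the absorption of a Hölder seminorm by comparing separated scales, appear in [9]. Subtracting the linear solution is also the starting point of [3].
- Treating a non-divergence operator as an $L^2$ perturbation of a constant-coefficient one is the method of Cordes and Campanato. See [1], and [10] for parabolic equations in one dimension.
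- Differentiating in time is classical for fully nonlinear parabolic equations. The theory in one space variable goes back to Kruzhkov [5]; see [7, Chapter XIV]. Schauder estimates for fully nonlinear parabolic equations are developed in [11].
- Chang-Lara and Kriventsov [2] obtain Hölder bounds for the time derivative from Hölder data, using the Krylov–Safonov theorem.

## 2. The weight

Let $S_R(t,x)=(R^2t,Rx)$. The weight satisfies

$$\rho(z+S_Ry)\ge\rho(z)\rho(y)\qquad(0<R\le1). \tag{5}$$

Hence translation by $h$ has norm at most $\rho(h)^{-1/2}$ on $L^2_\rho$. If $|h|\le1$, it increases $|\cdot|_0$ and $[\cdot]_\alpha$ by a factor of at most $e^{1/4}<2$.

For $z\in\mathbb R^2$ and $0<R\le1$, define the rescaled function

$$F^{z,R}(y)=\rho(z)^{1/4}F(z+S_Ry).$$

By (5), this operation maps $L^2_\rho$ into itself. Moreover,

$$\|F^{z,R}\|\le4|F|_0,\qquad \|F^{z,R}-F^{z,R}(0)\|\le CR^\alpha[F]_\alpha, \tag{6}$$

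where $F$ is continuous in the second inequality.

The first inequality follows from $|F^{z,R}|\le\rho^{-1/4}|F|_0$ and $\int\rho^{1/2}=16$. For the second, cut the segment from $0$ to $y=(t,x)$ into $n(y)=\lceil4(|t|+|x|)\rceil$ equal pieces. Each has parabolic length at most $1$, so (5) gives

$$|F^{z,R}(y)-F^{z,R}(0)|\le n(y)\,\rho(y)^{-1/4}R^\alpha[F]_\alpha .$$

It remains to note that $\int n^2\rho^{1/2}<\infty$.

## 3. Linear estimates

The fundamental solution of $H$ is

$$G(t,x)=\mathbf 1_{t>0}\,(4\pi t)^{-1/2}e^{-t-x^2/(4t)},$$

where, in this formula only, $\pi$ is the number. The following standard computation will be used for both the deterministic and the stochastic estimates.

**Lemma 3.** *The integrals $\int G\rho^{-1/2}$ and $\int G^2/\rho$ are finite, and*

$$\int(\delta_hG)^2/\rho\le C|h|\qquad\text{for }|h|\le1 .$$

*Proof.* For $t>0$ we have $|x|/2\le3t/8+x^2/(6t)$. Therefore

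$$G\rho^{-1/2}\le t^{-1/2}e^{-t/8-x^2/(12t)},$$

and the first two integrals are finite. We also have $G_x=-\frac{x}{2t}G$, $\ G_t=\big(\frac{x^2}{4t^2}-\frac1{2t}-1\big)G$ and $|z|=\sqrt t\,(1+|x|/\sqrt t)$. So the same bound gives

$$|z|\,G+|z|^2|G_x|+|z|^3|G_t|\le C\rho^{1/2}\qquad(z\ne0).$$

On $\{|z|\le2|h|\}$ we estimate the two terms of $\delta_hG$ separately. On the complement, the mean value theorem gives $|\delta_hG|\le C\rho^{1/2}|h|\,|z|^{-2}$. The area of $\{|z|\le r\}$ is a constant times $r^3$, so

$$\int(\delta_hG)^2/\rho\le C\int_{|z|\le3|h|}|z|^{-2}\,dz+C|h|^2\int_{|z|>2|h|}|z|^{-4}\,dz\le C|h|.\qquad\square$$

Let $W=\{V\in L^2_\rho:\ V_t,V_{xx}\in L^2_\rho\}$. This space contains the constants and is preserved by $V\mapsto V^{z,R}$.

**Lemma 4.** *The operator $H$ is injective on $L^2_\rho$ and maps $W$ onto $L^2_\rho$. Every $V\in W$ is continuous and satisfies*

$$\|V_{xx}\|\le\|HV\|, \tag{7}$$

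$$|V(0)|+\frac{|V(h)-V(0)|}{|h|^{1/2}}\le C\|HV\|\qquad(0<|h|\le1). \tag{8}$$

*Proof.* First let $V\in C_c^\infty$. Then $V=G*HV$, so (8) follows from the Cauchy–Schwarz inequality and Lemma 3.

For (7), put $A=V+V_t$. Integrating by parts and using $|\rho_t|,|\rho_x|\le\rho$, we get

$$2\int\rho AV_{xx}=\int(\rho_t-2\rho)V_x^2-2\int\rho_xAV_x\le\int\rho\big(2|A||V_x|-V_x^2\big)\le\|A\|^2 .$$

Hence $\|HV\|^2=\|A\|^2-2\int\rho AV_{xx}+\|V_{xx}\|^2\ge\|V_{xx}\|^2$.

The rest is approximation. Convolution with $G$ is bounded on $L^2_\rho$, with norm at most $\int G\rho^{-1/2}$. By density, $H(G*f)=f$ for all $f\in L^2_\rho$.

Now suppose only that $V$ and $HV$ lie in $L^2_\rho$. A mollification of $V$ has all its derivatives in $L^2_\rho$. Mollifying and then cutting off therefore gives $V_n\in C_c^\infty$ with $V_n\to V$ and $HV_n\to HV$ in $L^2_\rho$. Thus $V=G*HV$, which proves injectivity.

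Apply (7) and (8) to $V_n-V_m$ and its translates. This shows that $\partial_x^2V_n$ converges in $L^2_\rho$ and that $V_n$ converges locally uniformly. So $V$ is continuous and satisfies (7) and (8). Finally $V_t=HV-V+V_{xx}\in L^2_\rho$, so $V\in W$. In particular $G*f\in W$ for every $f\in L^2_\rho$, which proves surjectivity. $\square$

The constant in (7) is exactly $1$. This allows us to pass to measurable coefficients. Write $H_a=1+\partial_t-a\,\partial_x^2$.

**Lemma 5.** *Let $a:\mathbb R^2\to[\lambda,1]$ be measurable. Let $V\in W$ and $f=H_aV$, and assume $|f|_0<\infty$. Then*

$$|V|_\alpha\le C|f|_0, \tag{9}$$

$$|\delta_hV|_0\le C\Big(\frac{|h|}{R}\Big)^{1/2}\big(R^\alpha[V]_\alpha+R^2|f|_0\big)\qquad(0<|h|\le R\le1). \tag{10}$$

*Proof.* Let $U\in W$ and let $b:\mathbb R^2\to[\lambda,1]$ be measurable. Since $HU=H_bU-(1-b)U_{xx}$, inequality (7) gives

$$\|HU\|\le\|H_bU\|+(1-\lambda)\|HU\|.$$

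So $\|HU\|\le\lambda^{-1}\|H_bU\|$, and (8) yields

$$|U(0)|+\frac{|U(k)-U(0)|}{|k|^{1/2}}\le C\|H_bU\|\qquad(0<|k|\le1). \tag{11}$$

To prove (9), take $U=V^{z,1}$ and $b=a(z+\cdot)$. Then $\|H_bU\|=\|f^{z,1}\|\le4|f|_0$ by (6). Take the supremum over $z$ and $k$ in (11), and use $|k|^{1/2}\le|k|^\alpha$.

To prove (10), take $U=V^{z,R}-V^{z,R}(0)$ and $b=a(z+S_R\,\cdot)$. Then

$$H_bU=U+R^2(f-V)^{z,R}.$$

By (6) and (9), $\|H_bU\|\le C(R^\alpha[V]_\alpha+R^2|f|_0)$. Apply (11) with $k=S_R^{-1}h$ and take the supremum over $z$. $\square$

## 4. Proof of Theorem 2

**Step 1: existence, uniqueness and the potential.** Given $u\in L^2_\rho$, let

$$P=H^{-1}\big(\pi(u)-u\big)\in W .$$

Equation (4) says that $H(u-g)=\partial_x^2(\pi(u)-u)$, and the right-hand side equals $H(P_{xx})$. Since $H$ is injective on $L^2_\rho$, (4) is equivalent to

$$u=g+\partial_x^2H^{-1}\big(\pi(u)-u\big).$$

By (2), the function $p\mapsto\pi(p)-p$ is $(1-\lambda)$-Lipschitz. By (7), the right-hand side is therefore a $(1-\lambda)$-contraction in $u\in L^2_\rho$. It has a unique fixed point, which is a $\lambda^{-1}$-Lipschitz function of $g$.

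For this fixed point, the definition of $P$ gives

$$P_{xx}=u-g,\qquad P+P_t=\pi(u)-g. \tag{12}$$

From now on, $g$ is continuous and $|g|_\alpha<\infty$.

**Step 2: linear equations for $P$ and its difference quotients.** By (2) and $\pi(0)=0$, we can write $\pi(u)=au$ with $a$ measurable and $\lambda\le a\le1$. Then (12) gives $H_aP=(a-1)g$. By (9),

$$|P|_\alpha\le C|g|_0. \tag{13}$$

For $0<\tau\le1$, let $\Delta_\tau F(t,x)=F(t+\tau,x)-F(t,x)$ and

$$V_\tau=\tau^{-1}\Delta_\tau P\in W .$$

By (2), $\Delta_\tau\pi(u)=a_\tau\Delta_\tau u$ with $a_\tau$ measurable and $\lambda\le a_\tau\le1$. Applying $\tau^{-1}\Delta_\tau$ to (12) gives

$$H_{a_\tau}V_\tau=f_\tau:=(a_\tau-1)\frac{\Delta_\tau g}{\tau},\qquad |f_\tau|_0\le\tau^{\alpha/2-1}[g]_\alpha. \tag{14}$$

By (9), each $|V_\tau|_\alpha$ is finite.

**Step 3: a bound uniform in the time step.** Fix an integer $m\ge1$, and set

$$\sigma=1/m,\qquad N=[V_\sigma]_\alpha<\infty .$$

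We claim that $N\le C[g]_\alpha$, with $C$ independent of $m$.

If $\tau=n\sigma$ for an integer $1\le n\le m$, telescoping gives

$$V_\tau(t,x)=\frac1n\sum_{j=0}^{n-1}V_\sigma(t+j\sigma,x).$$

Consequently,

$$[V_\tau]_\alpha\le2N,\qquad |V_\tau-V_\sigma|_0\le(\tau-\sigma)^{\alpha/2}N. \tag{15}$$

Let $\varepsilon\in(0,1)$, to be chosen below. Fix $h$ with $0<r:=|h|\le1$. Let $\tau$ be the smallest multiple of $\sigma$ with $\tau\ge(\varepsilon r)^2$. Then $\tau\le1$ and $\tau-\sigma<(\varepsilon r)^2$. By (15) and (14),

$$|\delta_h(V_\sigma-V_\tau)|_0\le3(\varepsilon r)^\alpha N,\qquad |f_\tau|_0\le(\varepsilon r)^{\alpha-2}[g]_\alpha. \tag{16}$$

If $r\le\varepsilon$, apply (10) to $V_\tau$ with $R=r/\varepsilon$. Using (15) and (16), we get

$$|\delta_hV_\tau|_0\le C\varepsilon^{1/2}\Big((r/\varepsilon)^\alpha N+(r/\varepsilon)^2(\varepsilon r)^{\alpha-2}[g]_\alpha\Big)\le Cr^\alpha\big(\varepsilon^{1/2-\alpha}N+\varepsilon^{-4}[g]_\alpha\big).$$

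If $r>\varepsilon$, apply (9) instead:

$$|\delta_hV_\tau|_0\le Cr^\alpha|f_\tau|_0\le Cr^\alpha\varepsilon^{-4}[g]_\alpha .$$

In either case, add the first inequality of (16) and divide by $r^\alpha$. Taking the supremum over $h$ gives

$$N\le C\big(\varepsilon^\alpha+\varepsilon^{1/2-\alpha}\big)N+C\varepsilon^{-4}[g]_\alpha .$$

Since $0<\alpha<\frac12$, we can choose $\varepsilon=\varepsilon(\lambda,\alpha)$ so that the coefficient of $N$ on the right is at most $\frac12$. As $N$ is finite, the claim follows.

**Step 4: conclusion.** Taking $\tau=1$ in (14) and (15), and using (9), we get

$$|V_\sigma|_0\le|V_1|_0+N\le C[g]_\alpha .$$

Thus $|V_{1/m}|_\alpha\le C[g]_\alpha$ for all $m$. As $m\to\infty$, the functions $V_{1/m}$ converge to $P_t$ in distributions. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly. Hence $P_t$ is continuous and $|P_t|_\alpha\le C[g]_\alpha$.

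By (12), $u=\pi^{-1}(g+P+P_t)$. The function $\pi^{-1}$ is $\lambda^{-1}$-Lipschitz and vanishes at $0$. So $u$ is continuous, and (13) gives

$$|u|_\alpha\le\lambda^{-1}\big(|g|_\alpha+|P|_\alpha+|P_t|_\alpha\big)\le C|g|_\alpha.\qquad\square$$

## 5. Proof of Theorem 1

We use two classical facts about Gaussian fields.

- **Kolmogorov's criterion** ([6, Theorem 1.4.1], applied with high Gaussian moments). Let $g$ be a centred Gaussian field on $\mathbb R^2$ with $\mathbb E(g(z+h)-g(z))^2\le C|h|$ for all $z$ and all $|h|\le1$. Then $g$ has a continuous version. For every $\alpha<\frac12$, its parabolic $\alpha$-Hölder norm on any bounded rectangle has finite expectation.
- **Fernique's theorem** [4]. Let $(Z_i)$ be a countable, centred, jointly Gaussian family with $\sup_i|Z_i|<\infty$ almost surely. Then $\mathbb E\exp(c\sup_iZ_i^2)<\infty$ for some $c>0$.

**The linear equation.** Let

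$$g(z)=\int G(z-y)\,\xi(dy).$$

This is a stationary centred Gaussian field. By Lemma 3 and $\rho\le1$,

$$\mathbb Eg(z)^2=\int G^2<\infty,\qquad \mathbb E\big(\delta_hg(z)\big)^2=\int(\delta_hG)^2\le C|h|\quad(|h|\le1).$$

Take its continuous version. Since $G$ is the fundamental solution of $H$, we have $Hg=\xi$ almost surely.

For $k\in\mathbb Z^2$, let $M_k$ be the unweighted parabolic $\alpha$-Hölder norm of $g$ on $k+[-2,2]^2$. By Kolmogorov's criterion and stationarity, $\mathbb EM_k=\mathbb EM_0<\infty$. Hence

$$\mathbb E|g|_\alpha\le C\sum_{k\in\mathbb Z^2}\rho(k)^{1/4}\,\mathbb EM_k<\infty .$$

By continuity, $\max\{|g|_0,[g]_\alpha\}$ is the supremum of the absolute values of a countable, centred, jointly Gaussian family. Fernique's theorem and dominated convergence therefore give $c=c(\alpha)>0$ with

$$\mathbb E\exp\big(c|g|_\alpha^2\big)\le2. \tag{17}$$

**The nonlinear equation.** Almost surely $g\in L^2_\rho$, and (1) is the same equation as (4). By Theorem 2 it has exactly one solution $u\in L^2_\rho$, and this solution is continuous.

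The map $g\mapsto u$ is continuous on $L^2_\rho$, so $u$ is measurable. By uniqueness the map commutes with translations, so $u$ is stationary. The bound $|u|_\alpha\le C|g|_\alpha$ and (17) give

$$\mathbb E\exp\big(|u|_\alpha^2/C\big)\le2 .$$

It remains to bound $X_\alpha$ and $Y_\alpha$ by $C|u|_\alpha$. Since $\rho\ge e^{-2}$ on $Q$, we have $Y_\alpha\le e^{1/2}[u]_\alpha$. For $X_\alpha$, choose the constant $u(0)$ in the definition of $D(u,r)$ and rescale. By (6), for $0<r\le1$,

$$D(u,r)^2\le\frac12\int_{-1}^0\int_{\mathbb R}e^{-|x|}\big(u^{0,r}-u(0)\big)^2\,dx\,dt\le\frac e2\,\|u^{0,r}-u(0)\|^2\le Cr^{2\alpha}[u]_\alpha^2 .$$

Thus $X_\alpha\le C[u]_\alpha$, and the proof is complete. $\square$

## References

1. S. Campanato, *On the condition of nearness between operators*, Ann. Mat. Pura Appl. (4) **167** (1994), 243–256.
2. H. Chang-Lara and D. Kriventsov, *Further time regularity for fully non-linear parabolic equations*, arXiv:1504.06294 (2015).
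3. A. Debussche, S. de Moor and M. Hofmanová, *A regularity result for quasilinear stochastic partial differential equations of parabolic type*, SIAM J. Math. Anal. **47** (2015), 1590–1614.
4. X. Fernique, *Intégrabilité des vecteurs gaussiens*, C. R. Acad. Sci. Paris Sér. A–B **270** (1970), A1698–A1699.
5. S. N. Kruzhkov, *Nonlinear parabolic equations with two independent variables*, Trudy Moskov. Mat. Obshch. **16** (1967), 329–346.
6. H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press, 1990.
7. G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.
8. F. Otto and H. Weber, *Hölder regularity for a non-linear parabolic equation driven by space-time white noise*, arXiv:1505.00809 (2015).
9. F. Otto and H. Weber, *Quasi-linear SPDEs in divergence form*, Stoch. Partial Differ. Equ. Anal. Comput. **7** (2019), 64–85; arXiv:1707.01424.
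10. L. Softova, *Strong solvability for a class of nonlinear parabolic equations*, Le Matematiche **52** (1997), 59–70.
11. L. Wang, *On the regularity theory of fully nonlinear parabolic equations: II*, Comm. Pure Appl. Math. **45** (1992), 141–178.
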